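\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Zero density for partial sums of the zeta-function]
{A short proof of the zero density theorem for partial sums of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M26; Secondary 11M06, 11M41}

\begin{abstract}
We give a short proof of Gonek and Ledoan's bound for the number of zeros of
$\sum_{n\leq X}n^{-s}$ to the right of a vertical line, in a form stronger than
the published one. The analytic input is Cauchy's formula in a half-plane.
The same method lowers the error term for the number of zeros up to height $T$
from $O(X)$ to $O(X^{1/2}\log X)$.
\end{abstract}

\maketitle

\thispagestyle{empty}

The zeros of the partial sums
\[
F_X(s)=\sum_{n\leq X}n^{-s}\qquad(s=\sigma+it,\ X\geq2)
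\]
of the Riemann zeta-function have been studied by P.~Tur\'an~\cite{Turan} and
H.~L.~Montgomery~\cite{Montgomery}, among others, and numerically by
R.~Spira~\cite{Spira} and P.~Borwein \emph{et al.}~\cite{Bor}.
S.~M.~Gonek and A.~H.~Ledoan~\cite{GL08}, \cite{GL10} counted them uniformly in
$X$ and the height, and A.~Roy and A.~Vatwani~\cite{RV} carried their density
theorem over to number fields. The purpose of this note is to prove that
theorem more simply.

Let $N_X(T)$ be the number of zeros $\rho_X=\beta_X+i\gamma_X$ of $F_X(s)$ with
$0<\gamma_X\leq T$, counted with multiplicity, and let $N_X(\sigma,T)$ count
those that also satisfy $\beta_X\geq\sigma$. Suppose that $X\to\infty$ with $T$.
The density theorem \cite[Theorem~3]{GL10}, which we quote from
\cite[Theorem~1.3]{RV}, says that
\begin{equation}\label{GLa}
N_X(\sigma,T)\ll T\big(\min(X,T/X)\big)^{1-2\sigma}\log^5T
\end{equation}
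uniformly for $1/2\leq\sigma\leq1$ if $X=o(T)$, and that
\begin{equation}\label{GLb}
N_X(\sigma,T)\ll TX^{1-2\sigma}\log^5T+\log^2T
\end{equation}
uniformly for $1\leq\sigma\leq2$ if $X\ll T$. Theorem~\ref{density} below
contains both estimates in full.

The preprint \cite{GL08} states instead that
\begin{equation}\label{preprint}
N_X(\sigma,T)\ll TX^{1-2\sigma}\log^6T
\qquad(X\ll T,\ \sigma\geq1/2+1/\log T).
\end{equation}
We obtain this whenever $X^{3-2\sigma}\ll T$, but we do not prove it in the
remaining range. There the argument of \cite{GL08} has a gap, and the published
theorem no longer makes the claim. At the end of the note we locate the gap and
show that \eqref{preprint} would imply the Density Hypothesis for $\zeta(s)$.

We begin with an inequality assembled from classical ideas. It is a half-plane
form of Landau's bound~\cite{Landau} for the zeros of a function in terms of its
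mean square, and is proved by the usual removal of Blaschke factors. The exact
mean value formula in the proof is also known; see Weber~\cite{Weber}, who
builds on work of Wilf.

\begin{theorem}\label{basic}
Let $g(z)=\sum_n c_ne^{-\lambda_nz}$ be a finite sum, not identically zero, with
$c_n$ real and $\lambda_n\geq0$. Let $z_1,\dots,z_k$ be zeros of $g$ with
positive real part, none listed more often than its multiplicity. Then for every
$A>0$,
\begin{equation}\label{main}
g(A)^2\exp\bigg(\sum_{j=1}^k\frac{4A\,\Re z_j}{|A+z_j|^2}\bigg)
\leq\sum_{m,n}c_mc_ne^{-A|\lambda_m-\lambda_n|}.
\end{equation}
\end{theorem}

\begin{proof}
If $h$ is entire and is bounded for $\Re z\geq0$, then integrating
$h(z)/(A^2-z^2)$ around a large half-disc gives
\begin{equation}\label{Cauchy}
h(A)=\int_{-\infty}^{\infty}h(it)P(t)\,dt,\qquad P(t)=\frac{A}{\pi(A^2+t^2)}.
\end{equation}
Since $P$ is even, the choice $h(z)=e^{-|\lambda|z}$ shows that
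$\int e^{i\lambda t}P(t)\,dt=e^{-A|\lambda|}$ for all real $\lambda$. Thus $P$
has integral $1$, and the right side of \eqref{main} equals
$\int|g(it)|^2P(t)\,dt$.

Now take $h(z)=g(z)\prod_j(z+\overline{z_j})/(z-z_j)$. This function is entire,
is bounded for $\Re z\geq0$, and satisfies $|h(it)|=|g(it)|$. By \eqref{Cauchy}
and the Cauchy--Schwarz inequality, $|h(A)|^2$ is at most the right side of
\eqref{main}. Finally,
\[
g(A)^2=|h(A)|^2\prod_{j=1}^k\bigg(1-\frac{4A\,\Re z_j}{|A+z_j|^2}\bigg),
\]
where the factors are nonnegative, and $1-x\leq e^{-x}$.
\end{proof}

The only other fact we need about the position of the zeros is trivial. Since
\begin{equation}\label{right}
|F_X(s)-1|\leq\sum_{n\geq2}n^{-2}<\frac23\qquad(\sigma\geq2),
\end{equation}
they all have $\beta_X<2$.

Our first application, which is not needed for the density theorem, is to
$N_X(T)$. Gonek and Ledoan \cite[Theorem~2]{GL08} use Descartes' rule of signs to
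obtain the next formula with the error term $O(X)$; their $\log X$ should be
read as $\log[X]$. Results of this type go back to Wilder and
Langer (see \cite{Langer}). We keep their use of the argument principle and
replace the rule of signs by Theorem~\ref{basic}, much as Backlund used Jensen's
formula for $\zeta(s)$ (see \cite[Section~9.4]{Titchmarsh}). The gain here is in
strength rather than in length. The square root is suggested by the bounds of
Schur and of Borwein, Erd\'elyi, and K\'os for the number of real zeros of a
polynomial with bounded coefficients (see \cite{BEK}).

\begin{theorem}\label{count}
For $X,T\geq2$,
\[
N_X(T)=\frac{T}{2\pi}\log[X]+O(X^{1/2}\log X).
\]
\end{theorem}

\begin{proof}
We may take $X$ to be an integer. For $\sigma\leq-2X$,
\begin{equation}\label{left}
|X^sF_X(s)-1|\leq\sum_{n<X}(n/X)^{2X}\leq\int_0^X(u/X)^{2X}\,du<\frac23.
\end{equation}
Hence all zeros lie in $-2X<\sigma<2$, and by right continuity we may suppose
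that none has ordinate $T$. Apply the argument principle to the rectangle
$-2X\leq\sigma\leq2$, $0\leq t\leq T$. By \eqref{right}, \eqref{left}, and the
positivity of $F_X$ on the real axis,
\[
2\pi N_X(T)=T\log X+\Delta+O(1),
\]
where $\Delta$ is the change in $\arg F_X(s)$ along the top side.

Choose $\theta$ with $|\theta|\leq\pi/4$ and $2\theta\equiv T\log X\pmod\pi$,
and put
\[
g(z)=\sum_{n\leq X}\cos(\theta-T\log n)\,n^{-3}(n/X)^z,\qquad B=2X+3.
\]
For real $z$ we have $g(z)=X^{-z}\,\Re\big(e^{i\theta}F_X(3-z+iT)\big)$. So if
$z_1,\dots,z_k$ are the zeros of $g$ in $[1,B]$, then $|\Delta|\leq\pi(k+1)$.

The cosines with $n=1$ and $n=X$ have modulus at least $1/\sqrt2$. By the bounds
for the sums in \eqref{right} and \eqref{left}, both $X|g(1)|$ and $X^3|g(B)|$
exceed $1/\sqrt2-2/3>0$. The right side of \eqref{main} is at most $\zeta(3)^2$.
Using Theorem~\ref{basic} with $A=1$ and with $A=B$, we find that
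\[
\frac{2k}{\sqrt B}\leq\sum_{j=1}^k\bigg(\frac1{z_j}+\frac{z_j}B\bigg)
\leq\sum_{j=1}^k\bigg(\frac{4z_j}{(1+z_j)^2}+\frac{4Bz_j}{(B+z_j)^2}\bigg)
\ll\log X.
\]
Therefore $\Delta\ll X^{1/2}\log X$.
\end{proof}

We come to the main result. The proof in \cite{GL08}, whose plan is followed in
\cite{RV}, multiplies $F_X(s)$ by Carlson's mollifier
\[
M_Y(s)=\sum_{n\leq Y}\mu(n)n^{-s}
\]
and applies Littlewood's lemma to the auxiliary function $1-(F_XM_Y-1)^2$ on a
rectangle. The vertical sides are estimated by the Montgomery--Vaughan mean value
theorem, and the horizontal sides by a lemma on the argument of an analytic
function.

We retain only the mollifier and apply Theorem~\ref{basic} once, with $A=T$.
There are then no sides to estimate and the mean square is known exactly. Its
main term is absorbed by $g(T)^2$, so no auxiliary function is needed. The idea
of counting zeros by a mean square is due to Bohr and Landau (see
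\cite[Chapter~IX]{Titchmarsh}), and Jensen's formula in a half-plane was applied
to $\zeta(s)$ by Balazard, Saias, and Yor~\cite{BSY}.

\begin{theorem}\label{density}
Let $2\leq X\leq T$ and $\sigma\geq1/2$, and put $Y=\min(X,\,TX^{2\sigma-2})$.
Then
\[
N_X(\sigma,T)\ll TY^{1-2\sigma}\log^5X,
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $\delta=1/(4\log X)$ and $\alpha=\sigma-\delta$, so that $\alpha>0$. Since
$1\leq Y\leq X$, and $\sum_{d\mid n}\mu(d)=0$ for $n>1$, we have
\[
g(z):=F_X(\alpha+z)M_Y(\alpha+z)=1+\sum_{Y<n\leq XY}c_nn^{-z}.
\]
Here $|c_n|\leq d(n)n^{-\alpha}\ll d(n)n^{-\sigma}$, because $n\leq X^2$. Also
$g(T)>1/3$, since $F_X(\alpha+T)\geq1$ and
$M_Y(\alpha+T)\geq1-\sum_{n\geq2}n^{-2}$.

Each zero counted by $N_X(\sigma,T)$ gives a zero $z=\rho_X-\alpha$ of $g$ with
$\delta\leq\Re z<2$ and $|T+z|^2\leq5T^2$. Write $K(m,n)=\min(m/n,n/m)^T$.
Theorem~\ref{basic} with $A=T$ and the inequality $e^x\geq1+x$ give
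\[
g(T)^2\bigg(1+\frac{N_X(\sigma,T)}{5T\log X}\bigg)
\leq1+2\big(g(T)-1\big)+\sum_{m,n>Y}c_mc_nK(m,n).
\]
As $2g(T)-1\leq g(T)^2$ and $2c_mc_n\leq c_m^2+c_n^2$, it follows that
\[
N_X(\sigma,T)\leq45\,T\log X\sum_{n>Y}c_n^2\sum_{m\geq1}K(m,n).
\]
The inner sum is at most
\[
1+\int_0^n(u/n)^T\,du+\int_n^\infty(n/u)^T\,du\leq1+\frac{3n}T,
\]
and so
\[
N_X(\sigma,T)\ll\log X\sum_{Y<n\leq XY}\frac{d(n)^2}{n}
\big(Tn^{1-2\sigma}+n^{2-2\sigma}\big).
\]
Both terms in parentheses are at most $TY^{1-2\sigma}$. For the second it is
enough to check the endpoints $n=Y$ and $n=XY$, where the claim reads $Y\leq T$
and $Y\leq TX^{2\sigma-2}$. Lastly, comparison at prime powers shows that
$d(n)^2\leq d_4(n)$, the number of ways to write $n$ as an ordered product of
four factors. Hence
\[
\sum_{n\leq X^2}\frac{d(n)^2}n\leq\bigg(\sum_{n\leq X^2}\frac1n\bigg)^4
\ll\log^4X.\qedhere
\]
\end{proof}

The estimates \eqref{GLa} and \eqref{GLb} follow at once. The condition $X=o(T)$
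in the first can be relaxed to $X\ll T$, and the term $\log^2T$ in the second can
be dropped.

\begin{corollary}\label{cor}
Let $X,T\geq2$ and $X\ll T$. Uniformly for $\sigma\geq1/2$,
\[
N_X(\sigma,T)\ll T\big(\min(X,T/X)\big)^{1-2\sigma}\log^5X.
\]
If also $X^{3-2\sigma}\ll T$, as happens when $\sigma\geq1$ or $X\ll T^{1/2}$,
then
\[
N_X(\sigma,T)\ll TX^{1-2\sigma}\log^5X.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{density} at height $CT$, where $C\geq1$ is a constant with
$X\leq CT$. Then $Y=\min(X,CTX^{2\sigma-2})\geq\min(X,T/X)$. If $C$ can also be
chosen so that $X^{3-2\sigma}\leq CT$, then $Y=X$.
\end{proof}

\noindent{\bf Remark.}
For $X=T$ and $1/2\leq\sigma\leq1$, Theorem~\ref{density} gives
$N_T(\sigma,T)\ll T^{4\sigma(1-\sigma)}\log^5T$. This is Carlson's exponent for
$\zeta(s)$, whereas the right side of \eqref{GLa} saves nothing when $X=T$.

\medskip

It remains to discuss \eqref{preprint}. Its proof in \cite{GL08} takes
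$Y\asymp T/X$ when $\sigma<1$, and treats the coefficients of $F_XM_Y-1$ as
vanishing for $n\leq X$. However, the coefficient at a prime $p$ with
$Y<p\leq X$ equals $1$, so this step fails once $X$ is of larger order than
$T^{1/2}$. Our last theorem shows what a repair would entail. Let $N(\sigma,T)$
be the number of zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $\beta\geq\sigma$
and $0<\gamma\leq T$.

\begin{theorem}\label{DH}
If \eqref{preprint} holds for $X=T$, then so does the Density Hypothesis. That
is, $N(\sigma,T)\ll T^{2-2\sigma+\epsilon}$ for all fixed $1/2<\sigma<1$ and
$\epsilon>0$.
\end{theorem}

\begin{proof}
We use two standard facts \cite[Theorems~4.11 and 9.2]{Titchmarsh}. First,
\begin{equation}\label{approx}
\zeta(s)=F_T(s)-\frac{T^{1-s}}{1-s}+O(T^{-\Re s})
\qquad(\Re s\geq1/2,\ |\Im s|\leq T).
\end{equation}
Second, $\zeta(s)$ has $O(\log T)$ zeros with $T\leq\gamma\leq T+1$.

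Fix $a$ with $1/2<a<\sigma$, and let $R$ be the rectangle $a<\Re s<3$,
$|\Im s|<1$. We claim that if $T$ is large and $\rho$ is a zero of $\zeta(s)$
with $\beta\geq\sigma$ and $T/4<\gamma\leq T/2$, then $F_T(s)$ has a zero in
$R+i\gamma$.

If not, there is a sequence of pairs $(T,\rho)$ with $T\to\infty$ for which
\[
u_T(s)=\frac{\log|F_T(s+i\gamma)|}{\log T}
\]
is harmonic in $R$. We have $u_T\leq1$, and $u_T(s)\to0$ for $\Re s>2$ by
\eqref{right}. Harnack's inequality, applied to $1-u_T$, shows that these
functions are locally uniformly bounded. A subsequence therefore converges
locally uniformly to a harmonic function, which vanishes on an open set and
hence throughout $R$. Since $\beta\in[\sigma,1]$, we get $u_T(\beta)\to0$ along
this subsequence. But \eqref{approx} gives $F_T(\rho)\ll T^{-1/2}$, so that
$u_T(\beta)\leq-1/2+o(1)$. This contradiction proves the claim.

A given zero of $F_T(s)$ lies in $R+i\gamma$ for only $O(\log T)$ of the zeros
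$\rho$. Thus \eqref{preprint} yields
\[
N(\sigma,T/2)-N(\sigma,T/4)\ll N_T(a,T)\log T\ll T^{2-2a}\log^7T.
\]
Now sum over dyadic ranges and take $a$ close to $\sigma$.
\end{proof}

Pintz~\cite{Pintz} reports a recently announced proof of the Riemann Hypothesis,
which would contain the Density Hypothesis. Nothing above depends on that
announcement.

We have not determined the true size of the error term in Theorem~\ref{count}.
For real zeros of polynomials of degree $n$ with coefficients in $\{-1,0,1\}$,
the sharp bound is of order $n^{1/2}$ (see \cite{BEK}). It is natural to ask
whether, correspondingly,
\[
N_X(T)=\frac{T}{2\pi}\log[X]+O(X^{1/2})
\]
uniformly in $T$, and whether the exponent $1/2$ is best possible.

\end{document}
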